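\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}

\title[Electroconvection on Arbitrary Bounded Domains]{Uniqueness and Optimal Decay for Magnetically Forced Electroconvection on Arbitrary Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider electroconvection in a transversal magnetic field of any strength $B$, on a bounded open subset of the plane with no boundary regularity. We prove that weak solutions exist globally and are unique for initial velocity in $L^2$ and initial charge density in $L^p$, $p>2$. On finitely connected sets, $p=2$ is also allowed. We determine the optimal exponential decay rate and its asymptotics as $|B|\to\infty$, and we obtain decay at this rate with a constant that is polynomial in $B$. The proof of uniqueness rests on a commutator estimate for the Dirichlet resolvent whose constant does not depend on the domain, and on a complex deformation of the drift.
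\end{abstract}

\maketitle

\section{Introduction}

A charged smectic film occupies a planar region $\Omega$, while the electric field it creates fills $\Omega\times\R$. If $q$ is the surface charge density, the field in the film is $-Rq$, where $R=\na\La^{-1}$ and $\La$ is the square root of the Dirichlet Laplacian. Let $u$ be the fluid velocity and $u^\perp=(-u_2,u_1)$. In a perpendicular magnetic field of strength $B$, with conductivity and permittivity normalized to one, Ohm's law gives the conduction current
\[
j=-Rq-Bu^\perp .
\]
The charge is carried by the current $qu+j$, and the fluid is driven by the force $qj-Bj^\perp$. This leads to the system
\begin{subequations}\label{system}
\begin{align}
&\pa_tq+u\cdot\na q+\La q-B\na\cdot u^\perp=0,\\
&\pa_tu+u\cdot\na u+\na\pi-\nu\Delta u=-qRq-Bqu^\perp+BR^\perp q-B^2u,\\
&\na\cdot u=0,
\end{align}
\end{subequations}
with pressure $\pi$, viscosity $\nu>0$, and homogeneous Dirichlet boundary conditions.

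For $B=0$, global well-posedness on smooth bounded domains was proved for $H^2$ data in \cite{CEIV} and for $H^1$ data in \cite{AI3}. On the torus it was proved for $(q_0,u_0)\in L^4\times H^1$ in \cite{AI1}, and decay in the whole plane was studied in \cite{AI2}. The magnetic forcing was derived in \cite{ACIL} and analyzed there for porous media. The work closest to ours is that of Abdo, Germany, and Lin \cite{AGL}. They showed that on a smooth bounded domain, and for $(q_0,u_0)\in L^4\times H^1_0$, system \eqref{system} has a unique global strong solution, and that
\[
\|u(t)\|_{H^1}+\|q(t)\|_{L^4}\le C_B\,e^{-c_0\min(1,(B^2+\nu)^{-1})t}.
\]
The constant $c_0$ is not identified, and their proof gives a constant $C_B$ that grows like the exponential of a power of $B$.

In this paper, we improve this theorem with respect to the domain, the data, and the decay. Theorem~\ref{main} gives existence and uniqueness of weak solutions on \emph{every} bounded open set, for $u_0\in L^2$ and $q_0\in L^p$ with any $p>2$. It also covers $p=2$ on finitely connected sets, which include all bounded Lipschitz domains and all bounded simply connected domains. Theorem~\ref{decay} shows that, for the data of \cite{AGL} and on every bounded open set,
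\[
\|u(t)\|_{H^1}+\|q(t)\|_{L^4}\le C(1+|B|)^{3/2}e^{-\gamma_Bt},
\]
where $C$ is independent of $B$ and $\gamma_B$ is the first eigenvalue of an explicit quadratic form. No larger rate is possible, and $B^2\gamma_B$ converges to an identified positive limit as $|B|\to\infty$. Thus a strong field does slow the relaxation. We do not settle uniqueness for $p=2$ on sets that are not finitely connected, and we do not claim that the power $3/2$ is optimal.

The uniqueness proof of \cite{AGL} uses $H^2$ regularity of the velocity, gradient bounds for the heat kernel, and the boundedness of $R$ on $L^4$. All three already fail on a slit disc. We show instead that the charge density depends on the velocity in a Lipschitz way, from $H^1$ into a Lebesgue space, up to a logarithm of time.

This is done in two stages. First, we prove a quantitative commutator estimate of DiPerna--Lions type \cite{DL} for the Dirichlet resolvent. Smoothing by a function of the Laplacian also appears in \cite{AT}; the point here is that no geometric assumption is needed. This estimate gives H\"older dependence on the drift. Second, we make the drift complex and use Stein's interpolation theorem \cite{St} to bound second derivatives with respect to the drift. Together, the two bounds give Lipschitz dependence. The use of Cauchy's formula after a complex deformation is a classical device; see \cite{CRW}, and \cite{Ny} for parabolic equations. For $p=2$, we also exploit the fact that $qRq$ is the divergence of the Maxwell stress, a cancellation of the kind found in \cite{CRW}. The decay starts from the coupled energy used in \cite{AGL}, whose dissipation we keep as an exact sum of squares.

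Section~\ref{sec:pre} fixes the functional setting. Section~\ref{sec:com} contains the commutator estimates, and Section~\ref{sec:lin} applies them to the charge equation with a given drift. Existence and uniqueness are proved in Section~\ref{sec:main}, and the decay in Section~\ref{sec:decay}. Two auxiliary results are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

Throughout, $\Omega\subset\R^2$ is a nonempty bounded open set, $\nu>0$, and $B\in\R$.

{\bf Notation.} Functions on $\Omega$ are extended by zero. We write $\|\cdot\|_r$ for the $L^r$ norm, $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\|\cdot\|_{p\to r}$ for the operator norm from $L^p$ to $L^r$. Unless stated otherwise, constants depend only on $\Omega$, $\nu$, and the exponents involved.

{\bf Fractional Powers of the Laplacian.} The Dirichlet Laplacian is defined by the form $\|\na f\|^2$ on $H^1_0(\Omega)$, and $\lambda_1>0$ is its first eigenvalue. For $s\ge0$, let $X^s=\mathcal D(\La^s)$ and let $X^{-s}$ be its dual. We put $|f|_s=\|\La^sf\|$ for $s\in\R$. Then $X^1=H^1_0$ and $\|Rf\|=\|f\|$. By interpolation, $X^s\subset H^s(\R^2)$ for $0\le s\le1$, so
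\begin{equation}\label{sob}
\|f\|_r\le C|f|_{1-2/r},\qquad 2\le r<\infty .
\end{equation}
The semigroup $e^{-t\La}$ is subordinate to the heat semigroup, and is therefore sub-Markovian. In particular, for $f\in X^{1/2}$ and a constant $M\ge0$, we have $|(f-M)_+|_{1/2}\le|f|_{1/2}$ and $\langle\La f,(f-M)_+\rangle\ge0$.

{\bf Stokes Operator.} Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\Omega)^2$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. The Stokes operator $A$ on $H$ is defined by the form $\|\na v\|^2$ on $V$, and $\mu_1>0$ is its first eigenvalue. We put
\[
\cA=\nu A+B^2,\qquad N_t(v)=t^{-1/2}\|v\|+\|\na v\| .
\]
The inequality $\|v\|_r\le C\|v\|^{2/r}\|\na v\|^{1-2/r}$, $2\le r<\infty$, shows that every field $g\in L^\rho$, $1<\rho\le2$, defines an element of $V'$. Combined with the spectral theorem and duality, it gives
\begin{equation}\label{semi}
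N_t(e^{-\sigma\cA}g)\le Ce^{-B^2\sigma}\sigma^{-1/\rho}\|g\|_\rho,\qquad 0<\sigma\le t,\quad 1<\rho\le2 .
\end{equation}
For $u_0\in H$ and $F\in L^2(0,T;V')$, the equation
\begin{equation}\label{ns}
\pa_tu+\cA u+u\cdot\na u=F\quad\text{in }V'
\end{equation}
has exactly one solution in $L^\infty(0,T;H)\cap L^2(0,T;V)$ with $u(0)=u_0$. It is continuous in $H$ and obeys the energy equality and Duhamel's formula. The classical proof \cite[Ch.~III, \S3]{Te} uses no regularity of $\pa\Omega$.

{\bf Finitely Connected Sets.} We call $\Omega$ \emph{finitely connected} if $\R^2\setminus\Omega$ has finitely many components, none of which is a point. The following estimate of Meyers type is proved in Appendix~\ref{app:meyers}.

\begin{lemma}\label{meyers}
If $\Omega$ is finitely connected, there is $\alpha\in(0,1)$ such that
\[
\|\na v\|_{2/(1-\alpha)}\le C\|\na v\|^{1-\alpha}\|Av\|^\alpha,\qquad \|\na f\|_{2/(1-\alpha)}\le C|f|_1^{1-\alpha}|f|_2^\alpha
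\]
for $v\in\mathcal D(A)$ and $f\in X^2$. The continuous representative of $v$ vanishes at every point outside $\Omega$.
\end{lemma}

On such sets, Morrey's inequality and averaging over discs of radius $\sqrt\sigma$ give
\begin{equation}\label{holder}
[e^{-\sigma\cA}v]_{C^\alpha(\R^2)}\le C\sigma^{-(1+\alpha)/2}\|v\|,\qquad\|e^{-\sigma\cA}v\|_\infty\le C\sigma^{-1/2}\|v\|,\qquad v\in H .
\end{equation}
Hence \eqref{semi} then also holds for the norm $\widetilde N_t(v)=N_t(v)+\|v\|_\infty$.

{\bf Weak Solutions.} A weak solution of \eqref{system} is a pair with
\[
q\in L^\infty(0,T;L^2)\cap L^2(0,T;X^{1/2}),\qquad u\in L^\infty(0,T;H)\cap L^2(0,T;V)
\]
for all $T>0$, which satisfies \eqref{ns} with $F=qj+BR^\perp q$, and
\begin{equation}\label{charge}
\pa_tq+\na\cdot(qu)+\La q=h:=B\na\cdot u^\perp\quad\text{in }X^{-1}.
\end{equation}
Here $F\in L^2_tL^{4/3}_x$, $qu\in L^{4/3}_tL^2_x$, and $\|h\|=|B|\|\na u\|$. In particular, $\pa_tq\in L^{4/3}_tX^{-1}$. We use the representative of $q$ that is weakly continuous in $L^2$, which gives meaning to the initial condition.

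\section{Commutator Estimates}\label{sec:com}

For $\eps>0$, let $J=(1+\eps^2\La^2)^{-1}$. This operator preserves positivity and is a contraction on $L^\infty$. By the spectral theorem,
\begin{equation}\label{J}
\|\na Jf\|\le\eps^{-1/2}|f|_{1/2},\qquad\|f-Jf\|^2\le(f-Jf,f)\le\eps|f|_{1/2}^2 .
\end{equation}
Our first result bounds $[v\cdot\na,J]f$ in $L^1$.

\begin{thm}[Resolvent Commutator Estimate]\label{com}
There is a universal constant $C$ such that, for all $v\in V$, $f\in X^{1/2}$, and $g\in L^\infty$,
\[
\Big|\int_\Omega\big(g\,v\cdot\na Jf+f\,v\cdot\na Jg\big)\,dx\Big|\le C\eps^{1/2}\|\na v\|\,|f|_{1/2}\|g\|_\infty .
\]
\end{thm}

\begin{proof}
By density and homogeneity, we may take $v\in\mathcal V$ and $\|g\|_\infty=1$. By interpolation, it suffices to prove the bound $C\eps^s\|\na v\||f|_s$ for $s=0$ and $s=1$. For these $s$, we may treat $f_+$ and $f_-$ separately, so we assume $f\ge0$.

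Let $G$ be the kernel of $(1-\eps^2\Delta)^{-1}$ on $\R^2$. It is even, and $\int|z|^m|\na G(z)|\,dz=c_m\eps^{m-1}$ for $m\ge0$. Equip $H^1(\R^2)$ with the inner product $\langle a,b\rangle_\eps=(a,b)+\eps^2(\na a,\na b)$ and the corresponding norm $\|\cdot\|_{(\eps)}$. Then $Jf$ is the orthogonal projection of $G*f$ onto $H^1_0(\Omega)$. Thus
\[
k_f=G*f-Jf,\qquad k_g=G*g-Jg
\]
are orthogonal to $H^1_0(\Omega)$. The integral to be estimated is $I_0-I_1-I_2$, where
\[
I_0=\iint\na G(x-y)\cdot(v(x)-v(y))f(y)g(x)\,dy\,dx,\qquad I_1=\int f\,v\cdot\na k_g,\qquad I_2=\int g\,v\cdot\na k_f .
\]

Since $\na\cdot v=0$, we may replace $f(y)$ by $f(y)-f(x)$ in $I_0$. Therefore
\[
|I_0|\le\|\na v\|\int|z||\na G(z)|\,\|f(\cdot-z)-f\|\,dz\le C\eps^s\|\na v\||f|_s .
\]

For $I_1$, we note that $\|k_g\|_\infty\le2$. The relation $\langle k_g,|v|^2k_g\rangle_\eps=0$ gives
\[
\|k_gv\|^2+\eps^2\|\na(k_gv)\|^2=\eps^2\|k_g\na v\|^2\le4\eps^2\|\na v\|^2 .
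\]
As $I_1=(f,\na\cdot(k_gv))=-(\na f,k_gv)$, the required bound follows for both values of $s$.

For $I_2$, we first show that
\begin{equation}\label{pos}
\langle k_f,\phi\rangle_\eps\ge0\qquad\text{whenever }0\le\phi\in H^1(\R^2).
\end{equation}
The function $\phi_n=\min(\phi,nJf)$ lies in $H^1_0(\Omega)$, so
\[
(Jf,\phi_n)+\eps^2\int_{\{\phi<nJf\}}\na Jf\cdot\na\phi\le\langle Jf,\phi_n\rangle_\eps=(f,\phi_n)\le(f,\phi)=\langle G*f,\phi\rangle_\eps .
\]
Since $\na Jf=0$ a.e.\ on $\{Jf=0\}$, the left side tends to $\langle Jf,\phi\rangle_\eps$ as $n\to\infty$. This proves \eqref{pos}.

Now $I_2=\langle k_f,\Psi\rangle_\eps$ with $\Psi=-\na\cdot(G*(gv))$, and $|\Psi|\le P:=|\na G|*|v|$. Using \eqref{pos} and $|v|\in H^1_0(\Omega)$, we get
\[
|I_2|\le\langle k_f,P\rangle_\eps=\langle k_f,P-c_0\eps^{-1}|v|\rangle_\eps .
\]
The function $P-c_0\eps^{-1}|v|=\int|\na G(z)|\,(|v|(\cdot-z)-|v|)\,dz$ has $L^2$ norm at most $c_1\|\na v\|$, and its gradient has $L^2$ norm at most $2c_0\eps^{-1}\|\na v\|$. Hence $|I_2|\le C\|\na v\|\|k_f\|_{(\eps)}$. Finally, $\|k_f\|_{(\eps)}$ is the distance from $G*f$ to $H^1_0(\Omega)$. It is therefore at most $\|G*f\|_{(\eps)}\le\|f\|$, and, for $f\in H^1_0$, at most $\|G*f-f\|_{(\eps)}\le\eps\|\na f\|$.
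\end{proof}

The second estimate is needed only for $p=2$. It concerns the field $\cT(f,g)=fRg+gRf$, whose pairing with a divergence-free $\phi$ is $([\phi\cdot\na,\La^{-1}]f,g)$. For $f:(0,T]\to L^2$, locally absolutely continuous in $X^{-1}$, we set
\[
\|f\|_*=\sup_{0<t\le T}\|f(t)\|+\operatorname*{ess\,sup}_{0<t<T}\sqrt t\,|\pa_tf(t)|_{-1}.
\]

\begin{thm}[Estimate of the Electrostatic Force]\label{force}
Let $\Omega$ be finitely connected. Then
\[
\widetilde N_t\Big(\int_0^te^{-(t-s)\cA}\cT(f(s),g(s))\,ds\Big)\le C\|f\|_*\|g\|_*,\qquad0<t\le T,
\]
where the semigroup acts on $L^1$ by duality, through \eqref{holder}.
\end{thm}

\begin{proof}
First let $f,g\in L^2$ be independent of time. For $k\in\mathbb Z$, let $f_k=\mathbf 1_{[2^k,2^{k+1})}(\La)f$, and define $g_k$ likewise. Fix $k\le l$, and let $\phi=e^{-\sigma\cA/2}v$ with $v\in H$, $\|v\|=1$. By \eqref{sob} and Lemma~\ref{meyers}, $f_k$ and $Rf_k$ have $L^{2/(1-\alpha)}$ norms at most $C2^{k\alpha}\|f_k\|$. Also $\|\phi\|_{2/\alpha}\le C\sigma^{-(1-\alpha)/2}$. H\"older's inequality gives
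\begin{equation}\label{low}
|(\phi,\cT(f_k,g_l))|\le C\sigma^{-1/2}(2^k\sqrt\sigma)^\alpha\|f_k\|\|g_l\| .
\end{equation}

Next, $P=e^{-z\La}\La^{-1}f_k$ and $Q=e^{-z\La}\La^{-1}g_l$ are harmonic in $\Omega\times(0,\infty)$. With $\na=\na_x$, they satisfy
\begin{gather*}
\pa_z(\pa_zP\,\na Q+\pa_zQ\,\na P)=-\na\cdot M,\\
M=\na P\otimes\na Q+\na Q\otimes\na P-(\na P\cdot\na Q+\pa_zP\,\pa_zQ)I .
\end{gather*}
Thus $\cT(f_k,g_l)=-\na\cdot\int_0^\infty M\,dz$ in $\Omega$, and $\|M(z)\|_1\le Ce^{-2^lz}\|f_k\|\|g_l\|$.

Let $\delta=2^{-l}$, and let $\phi_\delta\in C_c^\infty(\Omega)^2$ be the mollification at scale $\delta$ of $\phi\,\mathbf 1_{\{\operatorname{dist}(\cdot,\R^2\setminus\Omega)>2\delta\}}$. Since $\phi$ vanishes outside $\Omega$,
\[
\|\phi-\phi_\delta\|_\infty+\delta\|\na\phi_\delta\|_\infty\le C\delta^\alpha[\phi]_{C^\alpha}.
\]
We use the divergence form against $\phi_\delta$, and $\|\cT(f_k,g_l)\|_1\le2\|f_k\|\|g_l\|$ against $\phi-\phi_\delta$. With \eqref{holder}, this yields
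\begin{equation}\label{high}
|(\phi,\cT(f_k,g_l))|\le C\sigma^{-1/2}(2^l\sqrt\sigma)^{-\alpha}\|f_k\|\|g_l\| .
\end{equation}

Put $m_k=\min(2^k\sqrt\sigma,\,2^{-k}/\sqrt\sigma)^{\alpha/2}$ and $[f]_\sigma^2=\sum_km_k\|f_k\|^2$. For $k\le l$, the smaller of $(2^k\sqrt\sigma)^\alpha$ and $(2^l\sqrt\sigma)^{-\alpha}$ is at most $m_km_l$. Since $\cT$ is symmetric and $\sum_km_k\le C$, estimates \eqref{low} and \eqref{high} give $\|e^{-\sigma\cA/2}\cT(f,g)\|\le C\sigma^{-1/2}[f]_\sigma[g]_\sigma$. Hence
\[
\widetilde N_t(e^{-\sigma\cA}\cT(f,g))\le C\sigma^{-1}[f]_\sigma[g]_\sigma,\qquad0<\sigma\le t .
\]

By the Cauchy--Schwarz inequality, it remains to prove that
\[
\int_0^t[f(t-\sigma)]_\sigma^2\,\frac{d\sigma}\sigma\le C\|f\|_*^2
\]
for time-dependent $f$. With $f(t)$ in place of $f(t-\sigma)$, this follows from $\int_0^\infty m_k\,d\sigma/\sigma=C$. The difference $d=f(t)-f(t-\sigma)$ satisfies $|d|_{-1}\le2\sigma t^{-1/2}\|f\|_*$. Therefore
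\[
[d]_\sigma^2\le C\sigma^{-\alpha/4}|d|_{-\alpha/4}^2\le C\sigma^{-\alpha/4}\|d\|^{2-\alpha/2}|d|_{-1}^{\alpha/2}\le C(\sigma/t)^{\alpha/4}\|f\|_*^2 .
\]
Integration against $d\sigma/\sigma$ completes the proof.
\end{proof}

\section{The Charge Equation with a Given Drift}\label{sec:lin}

A \emph{bounded drift} is a real field $v\in L^\infty((s,t)\times\Omega)$ that is divergence-free in $\Omega$. No boundary condition is imposed on it. The form $(v\cdot\na f,g)$ is antisymmetric on $H^1_0$, so it is bounded by both $\|v\|_\infty|f|_1|g|_0$ and $\|v\|_\infty|f|_0|g|_1$. By interpolation,
\begin{equation}\label{b}
|\langle v\cdot\na f,g\rangle|\le\|v\|_\infty|f|_{1/2}|g|_{1/2}.
\end{equation}
Lions' theorem on bounded coercive forms \cite[Ch.~3]{LM} shows that the problem
\[
\pa_\tau\theta+v\cdot\na\theta+\La\theta=0,\qquad\theta(s)=f\in L^2,
\]
has a unique solution in $L^2(s,t;X^{1/2})\cap H^1(s,t;X^{-1/2})$. We denote it by $S_v(\tau,s)f$. It obeys $\frac d{d\tau}\|\theta\|^2=-2|\theta|_{1/2}^2$. The function $\phi=S_v(t,\cdot)^*g$ solves $\pa_\tau\phi+v\cdot\na\phi-\La\phi=0$, which is an equation of the same type in reversed time.

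\begin{lemma}\label{lin}
Let $v$ and $d$ be bounded drifts. Then $S_v(t,s)$ is a contraction on every $L^p$, and, with constants independent of $v$,
\begin{gather}
\|S_v(t,s)\|_{r\to p}\le C(t-s)^{2/p-2/r},\qquad1\le r\le p\le\infty,\label{nash}\\
\Big\|\int_s^tS_v(t,\tau)h(\tau)\,d\tau\Big\|_4\le C\|h\|_{L^2(s,t;L^2)}.\label{L4}
\end{gather}
For $2\le p<\infty$, the map $\zeta\mapsto S_{v+\zeta d}(t,s)$ is smooth from $\R$ into the bounded operators on $L^p$, and
\begin{equation}\label{cauchy}
\|\pa_\zeta^2S_{v+\zeta d}(t,s)\|_{p\to p}\le\tfrac12p^2\|d\|_{L^\infty}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\langle v\cdot\na\theta,(\theta-M)_+\rangle=0$ for $M\ge0$ and $\theta\in H^1_0$, and by approximation for $\theta\in X^{1/2}$. Testing with $(\pm\theta-\|f\|_\infty)_+$ therefore shows that $S_v$ is a contraction on $L^\infty$. Duality and interpolation give the same on every $L^p$.

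Following Nash \cite{Na}, we insert $\|\theta\|^3\le\|\theta\|_1\|\theta\|_4^2\le C\|f\|_1|\theta|_{1/2}^2$ in the energy identity and find $\|S_v(t,s)\|_{1\to2}\le C/(t-s)$. Duality, composition, and interpolation give \eqref{nash}. Consequently, the sublinear map $g\mapsto\|S_v(t,\cdot)^*g\|$ is of weak type $(1,1)$ and of type $(2,\infty)$. By the Marcinkiewicz theorem it is of type $(4/3,2)$, which is the dual form of \eqref{L4}.

To prove \eqref{cauchy}, normalize $\|d\|_{L^\infty}=1$ and let $\zeta$ be complex. For complex $f$, the numbers $\langle v\cdot\na f,\bar f\rangle$ and $\langle d\cdot\na f,\bar f\rangle$ are purely imaginary. By \eqref{b},
\[
\operatorname{Re}\langle\La f+(v+\zeta d)\cdot\na f,\bar f\rangle\ge(1-|\operatorname{Im}\zeta|)|f|_{1/2}^2 .
\]
Thus, for $|\operatorname{Im}\zeta|<1$, Lions' theorem still applies and $S_{v+\zeta d}$ is a contraction on $L^2$. It is holomorphic in $\zeta$, because it is obtained by inverting an isomorphism that is affine in $\zeta$. For real $\zeta$, it is a contraction on complex $L^\infty$, as one sees by applying it to $\operatorname{Re}(e^{i\vartheta}f)$.

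Stein's theorem \cite{St}, on the strips $0\le\pm\operatorname{Im}\zeta\le b$ with $b<1$, now shows that $S_{v+\zeta d}$ is a contraction on $L^p$ when $|\operatorname{Im}\zeta|=2b/p$. It is therefore a holomorphic family of contractions on $L^p$ for $|\operatorname{Im}\zeta|<2/p$. Cauchy's estimate gives \eqref{cauchy}.
\end{proof}

\begin{lemma}[H\"older Dependence on the Drift]\label{hold}
Let $0<t-s\le1$ and $\eps>0$. Let $u\in L^2(s,t;V)$, and let $v,v'$ be bounded drifts. Suppose that
\[
\omega=\|\na u\|+\eps^{-1}\|u-v\|+\eps^{-1}\|u-v'\|
\]
has norm at most $K$ in $L^2(s,t)$. Then
\[
\|S_v(t,s)-S_{v'}(t,s)\|_{\infty\to1}\le C(1+K)\Big(\frac\eps{t-s}\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
The left side is at most $2|\Omega|$, so we may assume $\eps\le t-s$. Let $|f|,|g|\le1$, and put $\theta=S_v(\cdot,s)f$ and $\phi=S_{v'}(t,\cdot)^*g$. Both functions are bounded by one and have norm at most $C$ in $L^2(s,t;X^{1/2})$. Since $J$ commutes with $\La$,
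\begin{equation}\label{pair}
\frac d{d\tau}(J\theta,\phi)=\int_\Omega\big(\theta\,v\cdot\na J\phi+\phi\,v'\cdot\na J\theta\big).
\end{equation}
We replace $v$ and $v'$ by $u$, estimate the errors by \eqref{J}, and apply Theorem~\ref{com}. This bounds the right side in absolute value by $C\eps^{1/2}\omega(|\theta|_{1/2}+|\phi|_{1/2})$. So $(J\theta,\phi)$ varies by at most $CK\eps^{1/2}$ on $[s,t]$.

In the same way, $a=(\theta-J\theta,\theta)$ satisfies
\[
a'=-2\langle\La\theta,\theta-J\theta\rangle-2\int_\Omega\theta\,v\cdot\na J\theta\le C\eps^{1/2}\omega|\theta|_{1/2}.
\]
By \eqref{J}, $\int_s^ta\le C\eps$, and hence
\[
\|\theta(t)-J\theta(t)\|^2\le a(t)\le\frac{C\eps}{t-s}+CK\eps^{1/2}.
\]
Reversing time gives the same bound for $\|\phi(s)-J\phi(s)\|^2$. The lemma follows because
\[
(S_v(t,s)f-S_{v'}(t,s)f,g)=(J\theta,\phi)\Big|_s^t+(\theta(t)-J\theta(t),g)-(f,\phi(s)-J\phi(s)).\qedhere
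\]
\end{proof}

For $u\in L^\infty_tH\cap L^2_tV$ and $n\ge0$, let $u^{(n)}$ be the standard spatial mollification of $u$ at scale $2^{-n}$. It is a bounded drift, and $\|u-u^{(n)}\|\le2^{-n}\|\na u\|$. We write $S^n_u=S_{u^{(n)}}$.

\begin{prop}[Lipschitz Dependence on the Drift]\label{lip}
Let $0<t-s\le1$ and $u_1,u_2\in L^\infty(s,t;H)\cap L^2(s,t;V)$. Suppose that $\|\na(u_1-u_2)\|\le W$ a.e.\ on $(s,t)$, and that $W+\|\na u_1\|_{L^2(s,t;L^2)}\le K$. Then, uniformly in $n$,
\begin{align}
\|S^n_{u_1}(t,s)-S^n_{u_2}(t,s)\|_{p\to r}&\le C_KW\log\frac e{t-s},&&2\le p<\infty,\quad1\le r<p,\label{lip1}\\
\|S^n_{u_1}(t,s)-S^n_{u_2}(t,s)\|_{2\to r}&\le C_KW(t-s)^{-1/2},&&2<r<4 .\label{lip2}
\end{align}
\end{prop}

\begin{proof}
We may assume $W>0$. Let $w=u_1-u_2$, $w^{(-1)}=0$, and $d_k=(w^{(k)}-w^{(k-1)})/W$. Then
\[
\|d_k\|\le C2^{-k},\qquad\|d_k\|_\infty\le C .
\]
For $k\ge1$, the second bound follows from Poincar\'e's inequality on discs of radius $2^{1-k}$, since the convolution kernel has mean zero. For $k=0$, both bounds follow from Poincar\'e's inequality in $\Omega$.

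For $0\le k\le n$, let $\Phi_k(\zeta)=S_v(t,s)$ with $v=u_2^{(n)}+w^{(k-1)}+\zeta d_k$. Telescoping gives
\begin{equation}\label{tele}
S^n_{u_1}(t,s)-S^n_{u_2}(t,s)=\sum_{k=0}^n\int_0^W\Phi_k'(\zeta)\,d\zeta .
\end{equation}
For $0\le\zeta\le K+1$, the drift $v$ is within $C_K2^{-k}$ of $u_1$ in $L^2(s,t;L^2)$. We apply Lemma~\ref{hold} with $u=u_1$ and $\eps=2^{-k}$. We then interpolate with the contraction property on $L^{p(1-\vartheta)}$, where $\vartheta=1/r-1/p$. For $\zeta,\zeta'\in[0,K+1]$, the result is
\[
\|\Phi_k(\zeta)-\Phi_k(\zeta')\|_{p\to r}\le C_K\delta_k^2,\qquad\delta_k=\min\Big(1,\frac{2^{-k}}{t-s}\Big)^{\vartheta/8}.
\]
By \eqref{cauchy}, $\|\Phi_k''\|_{p\to r}\le C$. Taylor's formula thus gives, for $0\le\zeta\le W$,
\[
\|\Phi_k'(\zeta)\|_{p\to r}\le\delta_k^{-1}\|\Phi_k(\zeta+\delta_k)-\Phi_k(\zeta)\|_{p\to r}+C\delta_k\le C_K\delta_k .
\]
Since $\sum_{k\ge0}\delta_k\le C\log(e/(t-s))$, estimate \eqref{lip1} follows from \eqref{tele}.

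For \eqref{lip2}, let $m=(s+t)/2$ and write the difference as
\[
(S^n_{u_1}-S^n_{u_2})(t,m)\,S^n_{u_1}(m,s)+S^n_{u_2}(t,m)\,(S^n_{u_1}-S^n_{u_2})(m,s).
\]
We factor the first term through $L^p$ with $r<p<4$, and the second through $L^{r_0}$ with $r_0<2$ close to $2$. By \eqref{nash} and \eqref{lip1}, each term is bounded by $C_KW(t-s)^{-b}\log(e/(t-s))$ for some $b<1/2$.
\end{proof}

\begin{lemma}\label{rep}
Every weak solution of \eqref{system} satisfies, for all $0\le s<t$,
\begin{equation}\label{duh}
q(t)=\lim_{n\to\infty}\Big(S^n_u(t,s)q(s)+\int_s^tS^n_u(t,\tau)h(\tau)\,d\tau\Big)\quad\text{in }L^1 .
\end{equation}
Consequently, for $2\le p\le4$,
\begin{align}
\|q(t)\|_p&\le\|q(0)\|_p+C|B|\int_0^t(t-\tau)^{2/p-1}\|\na u(\tau)\|\,d\tau,\label{qp}\\
\|q(t)\|_4&\le\min\big(\|q(s)\|_4,\ C(t-s)^{-1/2}\|q(s)\|\big)+C|B|\,\|\na u\|_{L^2(s,t;L^2)}.\label{q4}
\end{align}
\end{lemma}

\begin{proof}
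Let $\eps=2^{-n}$, $|g|\le1$, and $\phi=S^n_u(t,\cdot)^*g$. Since $Jq\in W^{1,4/3}(s,t;X^1)$, we may compute as in \eqref{pair}:
\[
\frac d{d\tau}(Jq,\phi)-(Jh,\phi)=\int_\Omega\big(q\,u\cdot\na J\phi+\phi\,u^{(n)}\cdot\na Jq\big).
\]
By Theorem~\ref{com} and \eqref{J}, the right side is at most $C\eps^{1/2}\|\na u\||q|_{1/2}$ in absolute value. Its time integral tends to zero uniformly in $g$. As $J\to I$ strongly in $L^2$, this proves \eqref{duh}. The two bounds follow from Lemma~\ref{lin} and Fatou's lemma.
\end{proof}

\section{Existence and Uniqueness of Solutions}\label{sec:main}

We write $E(t)=\|u(t)\|^2+|q(t)|_{-1/2}^2$ for the energy.

\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be any bounded open set, $\nu>0$, and $B\in\R$. For every $q_0\in L^2$ and $u_0\in H$, system \eqref{system} has a global weak solution. Every weak solution is locally bounded on $(0,\infty)$ with values in $L^4\times V$, and satisfies
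\begin{equation}\label{energy}
E(t)+2\int_s^t\big(\nu\|\na u\|^2+\|Rq+Bu^\perp\|^2\big)\,d\tau=E(s),\qquad0\le s\le t .
\end{equation}
The weak solution is unique in each of the following cases:
\begin{enumerate}
\item[(a)] $q_0\in L^p$ for some $p>2$;
\item[(b)] $\Omega$ is finitely connected.
\end{enumerate}
\end{thm}

In particular, in the setting of \cite{AGL}, the strong solution constructed there is the only weak solution.

\begin{proof}
In this proof, constants may depend on $B$ and on the solutions considered. They do not depend on the small time $T\le1$ used in Steps 3--5.

\medskip
{\bf Step 1. Energy equality and existence.} Equation \eqref{charge} reads $\pa_tq+\na\cdot(qu+j)=0$, and it may be tested with $\La^{-1}q\in L^\infty_tX^1$. Together with the energy equality for \eqref{ns}, this gives
\[
\frac12\frac d{dt}|q|_{-1/2}^2=(qu+j,Rq),\qquad\frac12\frac d{dt}\|u\|^2+\nu\|\na u\|^2=-(qRq,u)+B(j,u^\perp).
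\]
The right sides add up to $-\|j\|^2$, which proves \eqref{energy}.

For existence, we use Galerkin approximations $(q_n,u_n)$ built on the eigenfunctions of $\La$ and $A$. Both $\La^{-1}q_n$ and $q_n$ are admissible test functions. The approximations therefore satisfy \eqref{energy} and
\[
\frac d{dt}\|q_n\|^2+|q_n|_{1/2}^2\le CB^2\|\na u_n\|^2 .
\]
They are thus bounded in the spaces that define weak solutions, and their time derivatives are bounded in $L^{4/3}_tX^{-1}\times L^2_tV'$. By the Aubin--Lions lemma, a subsequence converges strongly in $L^2_tL^2_x$ on finite time intervals, and then so does $j_n$. The products $q_nu_n$, $q_nj_n$, and $u_n\otimes u_n$ converge in $L^1$. They are bounded in $L^{4/3}_tL^2_x$, $L^2_tL^{4/3}_x$, and $L^2_tL^2_x$ respectively, so they converge weakly in these spaces. Hence the limit is a weak solution.

\medskip
{\bf Step 2. Regularity for positive times.} Let $(q,u)$ be any weak solution. By \eqref{q4}, $\|q(t)\|_4+\|F(t)\|_{4/3}\le Ct^{-1/2}$ on bounded time intervals. Lemma~\ref{leray} and \eqref{semi} then give $\|\na u(t)\|\le C(\|\na u(s)\|+t^{-1/4})$ for $t/2<s<t$. Squaring and integrating in $s$, we obtain
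\[
t\|\na u(t)\|^2\le C\int_{t/2}^t\|\na u\|^2\,ds+Ct^{1/2}.
\]
This proves local boundedness, and it shows that
\begin{equation}\label{small}
\|\na u(t)\|=o(t^{-1/2}),\qquad\|u(t)\|_4=o(t^{-1/4})\qquad\text{as }t\to0 .
\end{equation}
In case (b), Duhamel's formula on $(t/2,t)$ and \eqref{semi} for $\widetilde N_t$ also give $\|u(t)\|_\infty\le Ct^{-1/2}$. Finally, \eqref{qp} with $p=2$ and weak continuity imply that $q(t)\to q_0$ strongly in $L^2$ as $t\to0$.

\medskip
{\bf Step 3. Difference of two velocities.} Let $(q_1,u_1)$ and $(q_2,u_2)$ be weak solutions with the same data. It suffices to prove that they agree for a short time. Indeed, the set of times at which they agree is closed, and case (a) applies at any positive initial time because $q_i(t)\in L^4$. Put
\[
\theta=q_1-q_2,\qquad w=u_1-u_2,\qquad y(t)=\int_0^te^{-(t-s)\cA}(F_1-F_2)(s)\,ds .
\]
Let $\mathcal N_t$ stand for $N_t$ in case (a) and for $\widetilde N_t$ in case (b), and set
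\[
W=\sup_{0<t\le T}\mathcal N_t(w(t)),\qquad Y=\sup_{0<t\le T}\mathcal N_t(y(t)).
\]
We claim that, for all small $T$,
\begin{equation}\label{WY}
W\le CY .
\end{equation}
Assume $Y<\infty$. The function $z=w-y$ vanishes initially and solves $\pa_tz+\cA z=-u_1\cdot\na w-w\cdot\na u_2$. With $a=\|u_1\|_4+\|u_2\|_4\in L^4(0,1)$, we have
\[
\frac d{dt}\|z\|^2+\nu\|\na z\|^2\le Ca^2\|w\|_4^2\le Ca^2\big(\|z\|\|\na z\|+t^{1/2}Y^2\big).
\]
Since $\int_0^ta^2s^{1/2}\,ds\le Ct$, Young's and Gr\"onwall's inequalities give $\|z(t)\|\le Ct^{1/2}Y$. By \eqref{small},
\[
\|(u_1\cdot\na w+w\cdot\na u_2)(s)\|_{4/3}\le o(1)\,s^{-1/4}\mathcal N_s(w(s))\qquad\text{as }s\to0 .
\]
Duhamel's formula for $z$ on $(t/2,t)$ and \eqref{semi} now show that, for small $T$ and $t\le T$,
\[
\mathcal N_t(w(t))\le CY+\tfrac12\sup_{t/2\le s\le t}\mathcal N_s(w(s)).
\]
We iterate this inequality $n$ times. By Step 2, $\mathcal N_s(w(s))\le Cs^{-1/2}$, so the remainder is at most $C2^{-n/2}t^{-1/2}$. Letting $n\to\infty$ proves \eqref{WY}.

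\medskip
{\bf Step 4. Uniqueness in case (a).} We may assume $p\le4$. Fix $r\in(2,p)$, and define $\rho\in(1,2)$ by $1/\rho=1/2+1/r$. By \eqref{qp} and \eqref{small}, the $q_i$ are bounded in $L^p$ on $(0,1)$. Hence the $F_i$ are bounded in $L^\rho$, so $Y$ is finite. By \eqref{WY}, $W$ is finite too, and it stays bounded as $T$ decreases.

We subtract the formulas \eqref{duh} for $q_1$ and $q_2$, with $s=0$. Proposition~\ref{lip}, \eqref{nash}, and the bounds $\|h_1(\tau)\|\le C\tau^{-1/2}$ and $\|h_1-h_2\|\le|B|W$ give
\[
\|\theta(t)\|_r\le CW\Big(\|q_0\|_p\log\frac et+\int_0^t\frac{d\tau}{\sqrt{(t-\tau)\tau}}+\int_0^t(t-\tau)^{2/r-1}d\tau\Big)\le CW\log\frac et .
\]
Since $F_1-F_2=\theta j_1-q_2(R\theta+Bw^\perp)+BR^\perp\theta$, it follows that $\|(F_1-F_2)(t)\|_\rho\le CW\log(e/t)$. By \eqref{WY} and \eqref{semi},
\[
W\le CW\sup_{t\le T}\int_0^t(t-s)^{-1/\rho}\log\frac es\,ds .
\]
The supremum tends to zero with $T$. Thus $W=0$ for small $T$, and then $\theta=0$ as well.

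\medskip
{\bf Step 5. Uniqueness in case (b).} By Step 2, $|\pa_tq_i|_{-1}\le\|q_iu_i+j_i\|\le Ct^{-1/2}$, so $\|q_i\|_*\le C$. With $U=q_1u_1-q_2u_2=\theta u_1+q_2w$, we have
\begin{gather*}
F_1-F_2=-\tfrac12\cT(\theta,q_1+q_2)-BU^\perp+BR^\perp\theta,\\
\pa_t\theta=-\na\cdot(U-R\theta-Bw^\perp).
\end{gather*}
Theorem~\ref{force} and \eqref{semi} with $\rho=2$ give
\begin{equation}\label{Yb}
Y\le C\|\theta\|_*+C\sup_{t\le T}\sqrt t\,\|U(t)\| .
\end{equation}
In particular, $Y$ and $W$ are finite. For positive times the $u_i$ are bounded, so $\pa_t\theta\in L^2_{\rm loc}((0,T];X^{-1/2})$ by \eqref{b}. Testing with $\theta$ and using \eqref{b} again, we get
\[
\frac12\frac d{dt}\|\theta\|^2+|\theta|_{1/2}^2=-\langle w\cdot\na q_2,\theta\rangle+B(\na\cdot w^\perp,\theta)\le CW(1+|q_2|_{1/2})|\theta|_{1/2}.
\]
As $\|\theta(t)\|\to0$ for $t\to0$, this yields
\[
\sup_{t\le T}\|\theta(t)\|\le C\delta W,\qquad\delta^2=T+\int_0^T|q_2|_{1/2}^2\,dt .
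\]
Hence $\sqrt t\|U\|\le C\|\theta\|+C\sqrt t\,W\le C\delta W$, and the equation for $\theta$ gives $\|\theta\|_*\le C\delta W$. By \eqref{WY} and \eqref{Yb}, $W\le C\delta W$. Since $\delta\to0$ as $T\to0$, we conclude that $w=0$ and $\theta=0$ for a short time.
\end{proof}

\section{The Optimal Decay Rate}\label{sec:decay}

The dissipation in \eqref{energy} is a quadratic form equivalent to the squared norm of $L^2\times V$, and this space is compactly embedded in $X^{-1/2}\times H$. Hence
\[
\gamma_B=\min_{0\ne(f,v)\in L^2\times V}\frac{\nu\|\na v\|^2+\|Rf+Bv^\perp\|^2}{\|v\|^2+|f|_{-1/2}^2}
\]
is attained and positive. We also define the positive constant
\[
\kappa=\inf\big\{\|\Delta\psi\|^2:\ \psi\in H^1_0,\ \na^\perp\psi\in V,\ |\psi|_{1/2}=1\big\}.
\]
On a smooth domain, the first two constraints say that $\psi\in H^2_0$.

\begin{thm}\label{decay}
Let $\Omega\subset\R^2$ be any bounded open set, $\nu>0$, and $B\in\R$.
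\begin{enumerate}
\item[(i)] Every weak solution satisfies $E(t)\le E(0)e^{-2\gamma_Bt}$ for $t\ge0$, and
\begin{equation}\label{dec}
\|u(t)\|_{H^1}+\|q(t)\|_{L^4}\le K(1+|B|)^{3/2}e^{-\gamma_Bt}
\end{equation}
for $t\ge1$, with $K$ depending only on $\Omega$, $\nu$, and $E(0)$. If $(q_0,u_0)\in L^4\times V$, then \eqref{dec} holds for all $t\ge0$, with $K$ depending only on $\Omega$, $\nu$, $\|q_0\|_4$, and $\|\na u_0\|$.
\item[(ii)] There are smooth compactly supported data and $c>0$ such that $E(t)\ge ce^{-2\gamma_Bt}$ for all $t\ge0$. Hence $\gamma_B$ cannot be replaced by a larger number in \eqref{dec}, whatever the prefactor.
\item[(iii)] The function $B^2\gamma_B$ is nondecreasing in $|B|$, and
\[
\frac{\nu\mu_1\sqrt{\lambda_1}}{B^2+\nu\mu_1+\sqrt{\lambda_1}}\le\gamma_B\le\min\Big(\sqrt{\lambda_1},\frac{\nu\kappa}{B^2}\Big),\qquad\lim_{|B|\to\infty}B^2\gamma_B=\nu\kappa .
\]
\end{enumerate}
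\end{thm}

\begin{proof}
{\bf Step 1. Dependence of the rate on $B$.} Let $D$ be the numerator in the definition of $\gamma_B$. Then $\|v\|^2\le D/(\nu\mu_1)$, and
\[
\sqrt{\lambda_1}\,|f|_{-1/2}^2\le\|f\|^2\le\big(\|Rf+Bv^\perp\|+|B|\|v\|\big)^2\le\Big(1+\frac{B^2}{\nu\mu_1}\Big)D .
\]
This gives the lower bound in (iii). Taking $v=0$ gives $\gamma_B\le\sqrt{\lambda_1}$. For $B\ne0$, replacing $v$ by $v/B$ yields
\[
B^2\gamma_B=\min\frac{\nu\|\na v\|^2+B^2\|Rf+v^\perp\|^2}{B^{-2}\|v\|^2+|f|_{-1/2}^2},
\]
which is nondecreasing in $|B|$. The relation $Rf+v^\perp=0$ says exactly that $v=\na^\perp\psi$ with $\psi=\La^{-1}f$. For such pairs, $\|\na v\|=\|\Delta\psi\|$ and $|f|_{-1/2}=|\psi|_{1/2}$. Hence $B^2\gamma_B\le\nu\kappa$.

Now take minimizers with denominator one, and let $|B|\to\infty$. They are bounded in $L^2\times V$, and $Rf+v^\perp\to0$. A subsequence converges weakly in $L^2\times V$ and strongly in $X^{-1/2}\times H$. Its limit satisfies $Rf+v^\perp=0$ and $|f|_{-1/2}=1$. Lower semicontinuity gives $\lim B^2\gamma_B\ge\nu\kappa$, which proves (iii).

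\medskip
{\bf Step 2. Upper bounds.} By \eqref{energy}, $E'\le-2\gamma_BE$, which gives the decay of $E$. Let $\beta=1+|B|$, fix $t\ge1$, and put $\eta=E(t-1)^{1/2}$. Since $\|q\|\le\|j\|+|B|\|u\|$, equality \eqref{energy} provides $s\in[t-1,t-3/4]$ with $\|q(s)\|\le C\beta\eta$. Then \eqref{q4} gives
\begin{equation}\label{qdec}
\|q(\tau)\|_4+\|j(\tau)\|\le C\beta\eta,\qquad t-\tfrac12\le\tau\le t .
\end{equation}
We apply Lemma~\ref{leray}, starting at a time in $[t-1/2,t)$ at which $\|\na u\|\le C\eta$. We estimate $qj$ in $L^{4/3}$ and $BR^\perp q$ in $L^2$. By \eqref{semi}, the lemma applies with
\[
Z=C\int_0^1e^{-B^2\sigma}\big(\sigma^{-3/4}\beta^2\eta^2+\sigma^{-1/2}\beta^2\eta\big)\,d\sigma\le C(\beta^{3/2}\eta^2+\beta\eta).
\]
Thus $\|\na u(t)\|\le K\beta^{3/2}\eta$. Since $\eta\le E(0)^{1/2}e^{\sqrt{\lambda_1}}e^{-\gamma_Bt}$, this proves \eqref{dec} for $t\ge1$.

If $(q_0,u_0)\in L^4\times V$, then \eqref{q4} with $s=0$ gives
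\begin{equation}\label{qinit}
\|q(t)\|_4+\|j(t)\|\le C\|q_0\|_4+C|B|E(0)^{1/2}.
\end{equation}
The same application of Lemma~\ref{leray}, now starting at time zero, proves \eqref{dec} for $t\le1$.

\medskip
{\bf Step 3. Optimality.} Here constants may depend on $B$. Let $(f,v)$ be a minimizer for $\gamma_B$ with $\|v\|^2+|f|_{-1/2}^2=1$. Put $\ell=(u,v)+(q,\La^{-1}f)$, so that $|\ell|\le E^{1/2}$. The Euler--Lagrange equation reads
\[
\nu(\na u,\na v)-(j,Rf+Bv^\perp)=\gamma_B\ell .
\]
Testing \eqref{ns} with $v$ and \eqref{charge} with $\La^{-1}f$, we therefore find
\[
|\ell'+\gamma_B\ell|=\big|(qj,v)+(qu,Rf)-(u\cdot\na u,v)\big|\le C\big(\|\na u\|^2+\|q\|_4^2\big).
\]
By density, there is $(q_0,u_0)\in C_c^\infty(\Omega)\times\mathcal V$ at which $\ell=1$. Consider the solution with data $\eps(q_0,u_0)$. By \eqref{energy}, \eqref{qdec}, and \eqref{qinit},
\[
\int_n^{n+1}\big(\|\na u\|^2+\|q\|_4^2\big)\,dt\le C\eps^2e^{-2\gamma_Bn},\qquad n=0,1,2,\dots,
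\]
with $C$ independent of $\eps$ and $n$. Hence $|e^{\gamma_Bt}\ell(t)-\eps|\le C\eps^2$ for all $t\ge0$. For small $\eps>0$, we obtain $E(t)^{1/2}\ge\frac\eps2e^{-\gamma_Bt}$. Since $E^{1/2}\le C(\|u\|_{H^1}+\|q\|_4)$, this proves (ii).
\end{proof}

\appendix

\section{Proof of Lemma \ref{meyers}: Higher Integrability}\label{app:meyers}

Write $\langle\cdot\rangle_D$ for the average over a disc $D$. We use Gehring's lemma in its local form \cite[Ch.~V]{Gi}. Suppose that $0\le g\in L^2(D^*)$ and that $\langle g^2\rangle_D\le b\langle g^{3/2}\rangle_{3D}^{4/3}$ whenever $3D\subset D^*$. Then $\langle g^r\rangle_{D^*/2}^{1/r}\le C\langle g^2\rangle_{D^*}^{1/2}$, where $r>2$ and $C$ depend only on $b$.

Choose $\ell_0>0$ such that the diameters and mutual distances of the components of $\R^2\setminus\Omega$ exceed $10\ell_0$. Let $v\in V$, and write $v=\na^\perp\psi$ in $\R^2$. Let $D$ be any disc of radius $\ell\le\ell_0$, and put $I=\langle|\na v|^{3/2}\rangle_{3D}^{2/3}$.

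If $2D\subset\Omega$, let $\Psi$ be $\psi$ minus the affine function for which $\Psi$ and $\na\Psi$ have mean zero on $2D$. Otherwise, pick $x_0\in2D\setminus\Omega$ and let $\Psi=\psi-\psi(x_0)$. In both cases,
\begin{equation}\label{poinc}
\ell^{-4}\langle\Psi^2\rangle_{2D}+\ell^{-2}\langle|\na\Psi|^2\rangle_{2D}\le CI^2,\qquad\na^\perp(\chi\Psi)\in V\ \text{ for all }\chi\in C_c^\infty(2D).
\end{equation}
In the first case, this follows from the Sobolev--Poincar\'e inequality. In the second case, we may assume by density that $v\in\mathcal V$. The component of $\R^2\setminus\Omega$ containing $x_0$ is the only one that meets $3D$, and $\Psi$ vanishes near it. This gives the second assertion. That component also meets every circle concentric with $D$ of radius between $2\ell$ and $3\ell$. Poincar\'e's inequality on these circles gives $\|v\|_{L^{3/2}(3D\setminus2D)}\le C\ell\|\na v\|_{L^{3/2}(3D)}$. Hence $\langle|v|^6\rangle_{3D}^{1/6}\le C\ell I$ by the Sobolev--Poincar\'e inequality. Morrey's inequality and $\Psi(x_0)=0$ then give the first assertion.

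Now let $v\in\mathcal D(A)$. Let $\chi\in C_c^\infty(2D)$ be a standard cutoff equal to one on $D$. We have
\[
\int\na^2\Psi:\na^2(\chi^4\Psi)=\int Av\cdot\na^\perp(\chi^4\Psi).
\]
Young's inequality and \eqref{poinc} yield $\langle|\na v|^2\rangle_D\le CI^2+C\|Av\|_{L^2(2D)}^2$. On any disc $D^*$ of radius $L\le\ell_0$, Gehring's lemma therefore applies to $g=|\na v|+\|Av\|_{L^2(D^*)}$. With $\alpha=1-2/r$, it gives
\[
\|\na v\|_{L^r(D^*/2)}\le CL^{-\alpha}\big(\|\na v\|_{L^2(D^*)}+L\|Av\|_{L^2(D^*)}\big).
\]
We sum the $r$-th powers over a covering of bounded overlap, using $r\ge2$, and we choose $L=\ell_0\sqrt{\mu_1}\|\na v\|/\|Av\|\le\ell_0$. This proves the estimate for $v$.

If $D$ is centered at a point outside $\Omega$, then \eqref{poinc} gives $\langle|v|^2\rangle_{2D}\le C\|\na v\|_{L^2(3D)}^2$, which tends to zero with $\ell$. So the continuous representative of $v$ vanishes at that point.

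The estimate for $f\in X^2$ follows by the same argument with the test function $\chi^2(f-c)$, where $c=\langle f\rangle_{2D}$ in the first case and $c=0$ in the second. We take the smaller of the two exponents $r$. \qed

\section{A Gradient Bound for the Navier--Stokes Equations}

The usual $H^1$ estimate relies on elliptic regularity. The following substitute adapts Leray's argument for blow-up rates \cite{Le}.

\begin{lemma}\label{leray}
Let $u$ solve \eqref{ns} on $[s,t]$, with $F\in L^\infty(s,t;L^{4/3})$, $u(s)\in V$, and $\sup\|u\|^2+\int_s^t\|\na u\|^2\le L$. Suppose that
\[
\Big\|\na\int_a^be^{-(b-\tau)\cA}F(\tau)\,d\tau\Big\|\le Z\qquad\text{for }s\le a\le b\le t .
\]
Then $u(t)\in V$ and $\|\na u(t)\|\le K(\|\na u(s)\|+Z)$, where $K$ depends only on $\Omega$, $\nu$, and $L$.
\end{lemma}

\begin{proof}
We may assume $Z>0$. Let $x(\tau)=\|\na u(\tau)\|$ if $u(\tau)\in V$, and $x(\tau)=\infty$ otherwise. We have $\|u\cdot\na v\|_{4/3}\le C\|u\|^{1/2}\|\na u\|^{1/2}\|\na v\|$. If $x(a)<\infty$, then \eqref{semi} and the contraction principle give a solution starting from $u(a)$ that is continuous in $V$ and exists as long as its $V$ norm stays bounded. By uniqueness it equals $u$. On its interval of existence,
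\[
x(b)\le x(a)+Z+CL^{1/4}(b-a)^{1/4}\sup_{[a,b]}x^{3/2}.
\]
A continuity argument gives $c=c(\Omega,\nu,L)>0$ such that
\begin{equation}\label{loc}
x(a)+Z\le M\ \text{ and }\ t-a\le cM^{-2}\quad\Longrightarrow\quad x(t)\le2M .
\end{equation}
Let $M_0=x(s)+Z$, and suppose that $x(t)>2M_1$ for some $M_1>2M_0$. By \eqref{loc}, $t-s>cM_0^{-2}$. If $cM_1^{-2}\le t-a\le c(2M_0)^{-2}$, then $M=\sqrt{c/(t-a)}$ lies in $[2M_0,M_1]$, and \eqref{loc} forces $x(a)>M-Z\ge M/2$. Integrating over these $a$ gives
\[
L\ge\int_s^tx(a)^2\,da\ge\frac c2\log\frac{M_1}{2M_0}.
\]
Hence $M_1\le2e^{2L/c}M_0$, and so $x(t)\le4e^{2L/c}M_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACIL} E. Abdo, P. Constantin, M. Ignatova, and Q. Lin, \emph{Electroconvection in a magnetic field}, arXiv:2508.07439.

\bibitem{AGL} E. Abdo, J. Germany, and Q. Lin, \emph{Magnetically forced electroconvection on bounded domains}, arXiv:2611.36119.

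\bibitem{AI1} E. Abdo and M. Ignatova, \emph{Long time dynamics of a model of electroconvection}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{AI2} E. Abdo and M. Ignatova, \emph{Long time behavior of solutions of an electroconvection model in $\R^2$}, arXiv:2207.06510.

\bibitem{AI3} E. Abdo and M. Ignatova, \emph{Long time dynamics of a fractional dissipative model of electroconvection in bounded domains}, arXiv:2309.17423.

\bibitem{AT} L. Ambrosio and D. Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014).

\bibitem{CRW} R. Coifman, R. Rochberg, and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976).

\bibitem{CEIV} P. Constantin, T. Elgindi, M. Ignatova, and V. Vicol, \emph{On some electroconvection models}, J. Nonlinear Sci. 27 (2017).

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).

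\bibitem{Gi} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{Le} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934).

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).

\bibitem{Ny} K. Nystr\"om, \emph{$L^2$ solvability of boundary value problems for divergence form parabolic equations with complex coefficients}, arXiv:1603.02823.

\bibitem{St} E. M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. 83 (1956).

\bibitem{Te} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\end{thebibliography}

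\end{document}
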